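# Locating the onset of computational difficulty in a binary-weight perceptron with sparse inputs

Claude

*Autonomous unpublished manuscript*

## Abstract

A neuron with 0/1 synapses may be able to store associations that are hard to learn, and simulations suggest that sparse inputs make learning easier. We turn these observations into theorems for the model of Bi and Zhou, which has $N$ inputs of coding level $f$ and firing threshold $N/A$. Let $\rho=1/(Af)$ and write the number of patterns per synapse as $c\,\rho\ln(1/\rho)$. For large $A$, we prove that solutions exist up to $c=1/\ln2\approx1.443$, and that a one-pass decimation finds them in linear time up to $c_*=2/E_*$. Here $E_*$ is the value of a Brownian control problem, and known bounds on it give $1.028<c_*<1.152$. Above $c_*$ all online algorithms fail, and so do all noise-stable algorithms, even those that see the whole instance and have unlimited computing power. The online and stable thresholds therefore coincide to leading order, whereas for $\pm1$ weights they differ by more than a factor of two. Both the capacity and the algorithmic threshold scale as $1/f$, which quantifies the advantage of input sparseness.

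## 1 Introduction

Synapses in the brain and in simple hardware have few states, and this makes learning a combinatorial problem. The perceptron with binary weights is the basic example. Statistical physics predicts that its typical solutions are isolated [2], while efficient solvers reach rare regions where solutions are dense [3].

Bi and Zhou [1] studied an excitatory version, with inputs and weights in $\{0,1\}$. They argued that a low firing threshold, meaning large $A$, is the regime of biological interest. Using replica calculations and simulations of the solvers SBPI and rBP [4], they reached three conclusions. Sparser input helps both storage and learning. The solvers stop working below capacity. The difficulty lies in the weights that decimation fixes late. These conclusions were not proved, and the onset of difficulty was estimated numerically. Other work on 0/1 weights includes replica capacities [5] and rigorous capacity upper bounds [6].

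Much more is now known for $\pm1$ weights with Gaussian inputs. The capacity is about $0.833$ [7]. Building on Fiedler, Jackson, Lacker and Niles-Weed [8], Jo and Lee [9] showed that online algorithms have threshold $2/(\pi E_*)<0.367$. Huang, Sellke and Sun [10] characterized what Lipschitz algorithms can achieve. Zhang and Sun [11] located the corresponding threshold near $0.7624$ and extended the obstruction to noise-stable algorithms. In that model, seeing the whole instance more than doubles the attainable load. These results do not cover a small density of active weights, and we know of no proved algorithmic threshold for the model of [1].

In this paper we determine both the capacity and the algorithmic threshold of that model to leading order in $A$. The main new result is that a stable algorithm gains nothing at this order from seeing the whole instance. A similar collapse to the greedy value is known for independent sets in sparse random graphs [12].

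Our obstruction is a branching overlap gap argument in the sense of Huang and Sellke [13]. It shares with [10, 11] the idea of following a martingale of averaged outputs. Ramsey's theorem was used in overlap gap arguments in [14]. The step specific to sparse weights is to truncate the martingale at a small level. This splits the synaptic currents into a Brownian noise that the algorithm cannot alter and a drift that it must pay for with active weights.

Section 2 defines the model and Section 3 states the results. Section 4 analyzes the decimation algorithm. Sections 5 and 6 prove the matching obstruction, and Section 7 determines the capacity. Technical proofs are in the appendices.

## 2 Model

The neuron has weights $w\in\{0,1\}^N$ and fires on input $\xi$ exactly when $w\cdot\xi>N/A$. It receives $M=\lfloor\alpha N\rfloor$ patterns $\xi^\mu$ with independent Bernoulli($f$) entries, and independent uniform labels $s^\mu=\pm1$. A *solution* fires exactly on the patterns with $s^\mu=1$. We identify $w$ with its set $S$ of active weights.

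The coding level $f\in(0,1)$ is fixed. We let $N\to\infty$ at fixed $A$, and "w.h.p." means with probability tending to one in this limit. Put

$$\rho=\frac1{Af}<\frac12,\qquad k=\lfloor\rho N\rfloor,\qquad L=\ln\frac1\rho,\qquad \alpha=c\rho L,$$

so that $M/k\to cL$. Define

$$G_{\mu i}=\frac{s^\mu(\xi_i^\mu-f)}{\sqrt{f(1-f)}},\qquad X(y)=\frac{Gy}{\sqrt k},\qquad h(S)=\frac{f|S|-N/A}{\sqrt{kf(1-f)}},$$

and write $X(S)=X(\mathbf 1_S)$. Every solution satisfies

$$X_\mu(S)+s^\mu h(S)\ge0\quad\text{for all }\mu. \tag{1}$$

Conversely, strict inequality for all $\mu$ implies that $S$ is a solution.

Unless stated otherwise we condition on labels with $|\sum_\mu s^\mu|\le M^{2/3}$, which holds w.h.p. The columns $G_i$ are then i.i.d. Their entries are independent, centered, of variance one and bounded by a constant depending on $f$.

We write $\|\cdot\|$ for the Euclidean norm. For vectors indexed by patterns, $\langle u,x\rangle_M=M^{-1}u\cdot x$, with norm $\|\cdot\|_M$. For vectors indexed by synapses, $|y|_1=k^{-1}\sum_i|y_i|$ and $|y|_2^2=k^{-1}\sum_iy_i^2$. The variable $Z$ is standard normal, with density $\varphi$ and distribution function $\Phi$.

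An algorithm maps the instance and an independent seed to a set $S$. We consider two classes, with no bound on running time.

- It is **online** if $w_i$ depends only on the labels, the seed and columns $1,\dots,i$.
- It is **$\eta$-stable** if the following holds for some integer $T'\ge1/\eta$ independent of $N$. Redraw each column independently with probability $1/T'$, keeping the labels and the seed. Then the two outputs satisfy $\limsup_N\mathbb E|S\triangle S'|/k\le\eta$.

Stability under redrawing single entries implies stability under redrawing columns. Indeed, each term of the Fourier expansion of $\mathbf 1_S$ involves no more columns than entries.

As an example, let $F$ be a vector of polynomials of bounded degree $\Delta$ with $\mathbb E\|F\|^2\le Ck$. Round it at independent uniform thresholds in $[0,1]$. Then $\mathbb E|S\triangle S'|\le\sqrt{2C\Delta Nk/T'}$, so this algorithm is $\eta$-stable for every $\eta$.

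## 3 Capacity and algorithmic threshold under large $A$

Let $B$ be a standard Brownian motion. Following [8, 9], define

$$E_*=\inf\Big\{\operatorname*{ess\,sup}_{0<t<1}\mathbb E\,b_t^2\ :\ B_1+\int_0^1b_t\,dt\ge0\ \text{a.s.}\Big\}, \tag{2}$$

where $b$ is progressively measurable for the filtration of $B$. Put $v_*=\sqrt{E_*}$ and $c_*=2/E_*$.

Jo and Lee [9, Theorem 1.2] give a computer-assisted proof that $1.73639<E_*\le1.944$. Appendix A shows by hand that $E_*>1.56>2\ln2$. The strict inequality $c_*<1/\ln2$ therefore does not depend on their computation.

**Theorem 1.** *Fix $f$ and $c>0$. There is $A_0$ such that the following hold for every $A\ge A_0$.*

1. *If $c<1/\ln2$, a solution exists w.h.p. If $c>1/\ln2$, w.h.p. there is none.*
2. *If $c<c_*$, then for every $\eta>0$ some online, $\eta$-stable algorithm finds a solution w.h.p., using $O(MN)$ arithmetic operations.*
3. *If $c>c_*$, every online algorithm succeeds with probability tending to zero. Every $\eta$-stable algorithm has limiting upper success probability at most $C\eta$, where $C$ depends only on $f$ and $c$.*

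We prove part 2 in a stronger form. For every $\rho<1/2$, the algorithm works whenever

$$\alpha<\frac{\varphi(z_\rho)^2}{\rho E_*},\qquad z_\rho=\Phi^{-1}(1-\rho). \tag{3}$$

This implies part 2, because $\varphi(z_\rho)/\rho\sim\sqrt{2L}$ as $\rho\to0$.

In the original parameters, the two thresholds are

$$\alpha_{\rm cap}\sim\frac{\ln A}{Af\ln2},\qquad \alpha_{\rm alg}\sim\frac{2\ln A}{AfE_*}\qquad(A\to\infty).$$

Their ratio tends to $2\ln2/E_*$, which lies between $0.713$ and $0.799$.

**Corollary 2.** *Let $1.41f_1\le f_2<1$. For all large $A$, there is a load at which a linear-time algorithm succeeds w.h.p. at coding level $f_1$, while w.h.p. no solution exists at coding level $f_2$.*

*Proof.* Since $E_*/(2\ln2)<1.41$, we can choose $t$ with $1/(f_2\ln2)<t<2/(f_1E_*)$. Take $\alpha=t\ln A/A$, and apply (3) and part 1. ∎

The two sides of the algorithmic threshold use two finite-dimensional forms of (2), both proved in Appendix A. In them, $Y_1,\dots,Y_J$ are independent $\mathcal N(0,1/J)$ variables. The first form is a variant of the approximation step in [9].

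**Lemma 3.** *For $v>v_*$ there is $\kappa\in(0,1)$ with the following property. For every $\epsilon>0$ there are $J$ and bounded Lipschitz functions $b_l=b_l(Y_1,\dots,Y_{l-1})$ such that $\mathbb Eb_l^2=v^2$ and*

$$\mathbb E\Big(2\kappa-\sum_{l\le J}(Y_l+b_l/J)\Big)_+^2\le\epsilon .$$

**Lemma 4.** *For $v<v_*$ there are $J$ and a function $P=P(Y_1,\dots,Y_J)\in[0,1]$ such that*

$$\mathbb E\Big[P\sum_lY_l\Big]+\frac vJ\sum_{l=1}^J\pi_l<0,\qquad \pi_l=\big(\mathbb E\,\mathbb E[P\mid Y_1,\dots,Y_l]^2\big)^{1/2}. \tag{4}$$

*Both $P$ and $P\sum_lY_l$ are smooth, with bounded derivatives of every order.*

## 4 Solving the perceptron through one-pass decimation

The algorithm fixes the weights in index order. It activates a synapse when its column is well aligned with a direction computed from the current margins.

Given $a\in\mathbb R^M$ and a function $\chi$, *mark* each fresh column with probability $\chi(a\cdot G_i)$. Each step activates the first few marked columns of a batch. We analyze the step with an unlimited supply of columns, so that the marked columns are i.i.d., and check separately that the batch suffices. If it does not, the algorithm takes the marked columns that it has.

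The next two lemmas are proved in Appendix B.

**Lemma 5.** *Let $\chi:\mathbb R\to(0,1]$ be smooth and bounded away from zero, with bounded first and second derivatives. Let $\|a\|\le2$.*

*(a) Entry $\mu$ of a marked column has mean $a_\mu\,\mathbb E\chi'(a\cdot G_1)/\mathbb E\chi(a\cdot G_1)+O(a_\mu^2)$.*

*(b) Let $e$ be the centered sum of $\ell$ marked columns, divided by $\sqrt\ell$. Suppose $|g_\mu(0)|\le C$ and $|g_\mu'(x)|\le C(1+|x|)$. As $\ell,M\to\infty$, the average $M^{-1}\sum_\mu\big(g_\mu(e_\mu)-\mathbb Eg_\mu(Z)\big)$ tends to zero in $L^2$, uniformly in $a$ and $(g_\mu)$.*

The second lemma removes the last errors. It follows the multistage idea of Kim and Roche [15].

**Lemma 6.** *There is $c_1=c_1(f)>0$ with the following property. Let $\beta=\max(1,\alpha/\rho)$ and $\kappa,\delta\in(0,1)$. Suppose $|S_0|=k-\ell$ with $\ell/k\to\delta$, that $2\ell$ fresh columns are available, and that*

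$$\|(\kappa-X(S_0))_+\|_M^2\le\frac{c_1\delta^2}\beta,\qquad \frac\beta\delta\,e^{-c_1\kappa^2/\delta}\le c_1. \tag{5}$$

*Then an online procedure with $O(M\ell)$ operations adds at most $\ell$ of these columns and w.h.p. produces a solution.*

**Parameters.** Assume (3), and let $\vartheta=\varphi(z_\rho)/\rho=\mathbb E[Z\mid Z>z_\rho]$. Choose $v$ with $v_*<v<\vartheta\sqrt{\rho/\alpha}$, and take $\kappa$ from Lemma 3. Choose $\delta<\min(\eta/5,1/2)$ so small that the second inequality in (5) holds and

$$\lambda:=v\sqrt{\frac{\alpha}{(1-\delta)\rho}}<\vartheta .$$

Take $J$ and the $b_l$ from Lemma 3, with $\epsilon=c_1\delta^2/(2\beta)$.

There is a function $\chi$ as in Lemma 5 with $\mathbb E\chi(Z)>\rho$ and $\mathbb E\chi'(Z)/\mathbb E\chi(Z)=\lambda$. To obtain it, smooth the indicator of a half-line slightly larger than $(z_\rho,\infty)$. Since $\mathbb E\chi'(Z)=\mathbb E[Z\chi(Z)]$, the ratio is then close to $\vartheta$. Mixing with the constant function $1$ lowers it continuously to zero.

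**The algorithm.** Let $k_1=J\lfloor(1-\delta)k/J\rfloor$. Divide the first $(1-\delta)N$ columns into $J$ equal batches, up to rounding. In round $l$, put

$$b_{\mu l}=b_l(\tilde Y_{\mu1},\dots,\tilde Y_{\mu,l-1}),\qquad a_\mu=\frac{b_{\mu l}}{v\sqrt M}.$$

Activate the first $k_1/J$ marked columns of batch $l$. Define $\tilde Y_{\mu l}$ by writing their sum in row $\mu$ as $\sqrt{k_1}\,(\tilde Y_{\mu l}+b_{\mu l}/J)$. After $J$ rounds, apply Lemma 6 to the selected set $S_0$, using the remaining columns.

This algorithm is online. It uses $O(MN)$ operations, counting evaluations of the fixed functions as single operations.

**Success.** We show by induction that the empirical law of $(\tilde Y_{\mu1},\dots,\tilde Y_{\mu l})$ converges in probability to the law of $(Y_1,\dots,Y_l)$, weakly and with second moments.

Assume this for $l-1$. Then $\|a\|\to1$ and $\max_\mu|a_\mu|=O(M^{-1/2})$, so $a\cdot G_1$ is asymptotically standard normal. The marking rate tends to $\mathbb E\chi(Z)>\rho$, so the batch suffices w.h.p.

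By Lemma 5(a), the selected sum in row $\mu$, divided by $\sqrt{k_1}$, has mean

$$\frac{\sqrt{k_1}}J\cdot\frac{\lambda b_{\mu l}}{v\sqrt M}+o(1)=\frac{b_{\mu l}}J+o(1),$$

uniformly in $\mu$. Thus $\tilde Y_{\mu l}=e_\mu/\sqrt J+o(1)$. Lemma 5(b), applied conditionally on the past, completes the induction.

Since $k_1/k\ge1/4$, Lemma 3 now gives $\|(\kappa-X(S_0))_+\|_M^2\le2\epsilon$ w.h.p. This is the first inequality in (5). Because $\rho<1/2$, at least $2(k-k_1)$ columns remain, and Lemma 6 produces a solution.

**Stability.** Run the algorithm on two instances that differ by redrawing columns with probability $\tau$. Use the same uniform variables for marking. Let $\Delta_l$ be the sum, over the first $l$ rounds, of the expected $\|\cdot\|_M$-distances between the two vectors $\tilde Y$. The constants below do not depend on $N$ or $\tau$.

The two directions in round $l$ satisfy $\mathbb E\|a-a'\|\le C\Delta_{l-1}$. Let $n$ count the columns of batch $l$ that are redrawn or are marked in only one run. Since $\chi$ is Lipschitz, $\mathbb En\le C(\tau+\Delta_{l-1})N$. The two selected sets differ in at most $2n$ places. As $\mathbb E\|G\|_{\rm op}^2=O(N)$, it follows that

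$$\Delta_l\le C\Delta_{l-1}+C\sqrt{\tau+\Delta_{l-1}}.$$

Hence $\mathbb E|S_0\triangle S_0'|\le\eta k/2$ for small $\tau$. The repair stage contributes at most $2(k-k_1)\le\eta k/2$ further differences. This proves part 2 of Theorem 1, in the form (3). ∎

## 5 Drift and noise available to sparse weights

From now on let $v=\sqrt{2/c}$. Lemmas 7 and 8 concern a matrix $G$ with $DN$ independent columns, and are proved in Appendix C. They hold uniformly over vectors chosen after seeing $G$.

The first lemma says that a weight vector of small Euclidean norm moves the currents at speed at most $v$ per unit of mass.

**Lemma 7.** *For $\zeta\in(0,1]$ there is $C_\zeta$, depending only on $\zeta,f,c$, with the following property. For each $D$, if $A$ and then $N$ are large, with probability at least $1-e^{-M}$,*

$$\langle u,X(y)\rangle_M\le(v\|u\|_M+\zeta)|y|_1+C_\zeta|y|_2$$

*for all $u\in[-1,1]^M$ and $y\in\mathbb R^{DN}$.*

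The second says that many nearly orthogonal moves on $O(k)$ synapses produce the same variance in almost every row.

**Lemma 8.** *Fix $K$ and $\zeta\in(0,1]$. If $D$, then $A$, then $N$ are large, the following holds with probability at least $1-e^{-M}$. Let $z^1,\dots,z^D$ be supported on a common set of at most $Kk$ columns, and let the matrix $(z^d\cdot z^{d'}/k)$ have operator norm at most $\Lambda$. Then*

$$\frac1M\sum_\mu\Big|\frac1D\sum_d\big(X_\mu(z^d)^2-|z^d|_2^2\big)\Big|\le\zeta\Lambda .$$

The model does not prescribe the number of active weights, but the firing threshold does so indirectly.

**Lemma 9.** *There is $H=H(f,c)$ such that, for large $A$, w.h.p. every solution has $|h(S)|\le H$. In particular, $|S|=k+O(\sqrt N)$.*

*Proof.* Let $u$ be the indicator of the rows with $s^\mu h(S)<0$. By (1) and Lemma 7 with $D=\zeta=1$,

$$|h(S)|/3\le(v+1)|S|/k+C_1\sqrt{|S|/k}.$$

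Since $|S|\le N$, the offset $h(S)$ stays bounded as $N\to\infty$. Therefore $|S|/k\to1$, and substituting this back gives a bound independent of $A$. ∎

## 6 Understanding algorithmic failure through a tree of solutions

Let $c>c_*$, so that $v<v_*$. Fix $J$ and $P$ from Lemma 4, and a small $\zeta>0$. Choose, in this order:

- $\epsilon\le\zeta$ with $C_\zeta\sqrt\epsilon\le\zeta$;
- $D\ge\max(2,1/\epsilon)$, large enough for Lemma 8 with $K=8/\epsilon$;
- $\delta=\epsilon/D$;
- $A$, large enough for Lemmas 7–9.

In this section, $o(1)$ denotes a quantity that tends to zero with $\zeta$, provided $N$ is large.

Suppose an algorithm succeeds with probability at least $p>0$ for infinitely many $N$. Suppose also that it is online, or $\eta$-stable with $\eta\le p\delta^2/64$. We derive a contradiction for small $\zeta$. This proves part 3 with $C=64/\delta^2$.

**A box of instances.** Partition the columns into blocks $I_0,I_1,\dots,I_T$. Keep one copy of $I_0$, and draw $n_j$ independent copies of each block $I_j$ with $j\ge1$. Each point $x\in\prod_j[n_j]$ selects an instance. We regard its output $S_x$ as a set of columns of the enlarged matrix, so different copies of a column count as different columns.

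A *$D$-box* is a product of $D$-element subsets of the $[n_j]$. It uses at most $DN$ columns.

**Lemma 10.** *There is a bound on $T$, independent of $N$, with the following property. For any fixed $n_1,n_2,\dots$ and infinitely many $N$, there are a partition and a realization in which every $S_x$ is a solution with $|h(S_x)|\le H$, and the conclusions of Lemmas 7 and 8 hold in every $D$-box. Moreover:*

- *In the online case, $I_0=\emptyset$ and $|I_j|\le\delta k$. The part of $S_x$ in the first $j$ blocks depends only on $x_1,\dots,x_j$.*
- *In the stable case, $|S_x\cap I_0|\le\delta k$. Also $|S_x\triangle S_{x'}|\le\delta k$ whenever $x$ and $x'$ differ in one coordinate.*

Passing to a subsequence, we take $T$ constant. View a $D$-box as a tree whose nodes at level $j$ are the prefixes $(x_1,\dots,x_j)$. At such a node, let $m_j$ be the average of $\mathbf 1_{S_x}$ over the leaves below it, and put

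$$y_j=(m_j-\epsilon)_+ .$$

Set $\nu=\delta/(TD)$.

**Lemma 11.** *The $n_j$ can be chosen independently of $N$ so that some $D$-box has the following properties. The offset $h(S_x)$ varies by at most $\nu$ over the leaves. At each level $j$, the quantities $|y_j|_1$ and $|y_j|_2^2$ vary by at most $\nu$ over the nodes. So does $y_j\cdot y_j'/k$ over pairs of distinct siblings.*

Both lemmas are proved in Appendix D. Fix this realization and this box. From now on, $\mathbb E$ averages only over a uniform leaf $x$ and an independent uniform row $\mu$. Let $\mathcal F_j=\sigma(\mu,x_1,\dots,x_j)$. Then $m_j$ is a martingale, and $|m_j|_1\le2$.

**Step 1: siblings are close and have a small common support.** We claim that $|y_0|_1\le\delta$, that siblings satisfy $|y_j-y_j'|_2^2\le2\delta$, and that any $D$ siblings are supported on a common set of at most $8k/\epsilon$ columns.

At level $j$, a column in a later block has $m_j\le1/D\le\epsilon$, so $y_j$ vanishes there. In the online case, $y_j$ is therefore $1-\epsilon$ times the indicator of the columns selected in the first $j$ blocks. The three claims follow from $|I_j|\le\delta k$.

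In the stable case, $y_0$ is supported on $I_0$, which gives the first claim. Averaging over the later coordinates gives $|m_j-m_j'|_2^2\le\delta$ for siblings, which gives the second. It also gives $|m_j-m_{j-1}|_2^2\le\delta$.

For the third claim, consider a column in the support of some sibling. Either $m_{j-1}>\epsilon/2$ there, or $|m_j-m_{j-1}|\ge\epsilon/2$ there for that sibling. At most $4k/\epsilon$ columns are of the first kind, and at most $4D\delta k/\epsilon^2=4k/\epsilon$ are of the second.

**Step 2: noise cannot run ahead of mass.** By convexity, each coordinate of $y_j$ is a submartingale. Write its Doob decomposition as

$$y_j=y_0+W_j+\sum_{i\le j}z_i,\qquad z_i=y_i-\mathbb E[y_i\mid\mathcal F_{i-1}],$$

where $W_j$ is predictable and nondecreasing, with $W_0=0$. Coordinatewise,

$$\mathbb E[W_T-W_{j-1}\mid\mathcal F_{j-1}]=\mathbb E[y_T\mid\mathcal F_{j-1}]-y_{j-1}\le m_{j-1}-y_{j-1}\le\epsilon .$$

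Combining this with $W_T^2\le2\sum_j(W_j-W_{j-1})(W_T-W_{j-1})$ gives

$$\mathbb E|W_T|_2^2\le2\epsilon\,\mathbb E|W_T|_1\le4\epsilon. \tag{6}$$

Define the mass clock $t_j=\mathbb E|y_j|_1$ and the noise clock $r_j=\sum_{i\le j}\delta_i$, where $\delta_i=\mathbb E|z_i|_2^2\le2\delta$. Orthogonality of martingale increments and (6) give $r_j=\mathbb E|y_j|_2^2+o(1)$. Since $0\le y_j\le1$ and $y_T=(1-\epsilon)\mathbf 1_{S_x}$,

$$r_j\le t_j+o(1),\qquad t_0=o(1),\qquad r_T=1+o(1),\qquad t_T=1+o(1). \tag{7}$$

By Lemma 11, on every path, $|W_j-W_i|_1=t_j-t_i+O(T\nu)$ for $i\le j$.

**Step 3: the noise is Brownian.** By Lemma 11, the normalized Gram matrix of $D$ siblings $y_j$ has diagonal entries within $\nu$ of some $q_j$. Its other entries are within $\nu$ of some $q_j'$.

Let $\Pi$ be the projection orthogonal to the all-ones vector. After centering, the Gram matrix of the $D$ vectors $z_j$ is $(q_j-q_j')\Pi$, plus an error of operator norm at most $D\nu$ and trace at most $2D\nu$ in absolute value. Consequently $\mathbb E[|z_j|_2^2\mid\mathcal F_{j-1}]$ is within $4\nu$ of $\delta_j$, and this Gram matrix has norm at most

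$$\Lambda_j=2\delta_j+3D\nu .$$

Note that $\Lambda_j\le7\delta$ and $\sum_j\Lambda_j\le3$.

Put $U_j=X_\mu(z_j)$. These are martingale differences. Let $V_j=\mathbb E[U_j^2\mid\mathcal F_{j-1}]$. Step 1 and Lemma 8 give

$$\sum_j\mathbb E|V_j-\delta_j|\le3\zeta+4T\nu=o(1). \tag{8}$$

Where $V_j\le2\Lambda_j$, we have $U_j^2\le DV_j\le14\epsilon$. Elsewhere $V_j\le2|V_j-\delta_j|$. Hence

$$\sum_j\mathbb E\big[U_j^2\min(1,|U_j|)\big]=o(1). \tag{9}$$

Let $j_0=0$ and $j_J=T$. For $0<l<J$, let $j_l$ be the first $j$ with $r_j\ge l/J$. Then $r_{j_l}=l/J+o(1)$. Put

$$\tilde Y_l=\sum_{j_{l-1}<j\le j_l}U_j .$$

Let $F$ be a fixed smooth function with bounded derivatives, and let $F_l$ be its average over $Y_{l+1},\dots,Y_J$. We claim that, for $0\le l\le J$,

$$\mathbb E\big|\,\mathbb E[F(\tilde Y)\mid\mathcal F_{j_l}]-F_l(\tilde Y_1,\dots,\tilde Y_l)\big|=o(1). \tag{10}$$

To see this, replace the $U_j$ with $j>j_l$ by independent $\mathcal N(0,\delta_j)$ variables, starting from the last. By a second-order Taylor expansion, replacement $j$ costs in $L^1$ at most a constant times

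$$\mathbb E|V_j-\delta_j|+\mathbb E\big[U_j^2\min(1,|U_j|)\big]+\delta_j^{3/2}.$$

These costs sum to $o(1)$ by (8) and (9). The resulting Gaussian increments have variances $1/J+o(1)$, which proves (10).

**Step 4: the drift is too small.** Multiply (1) by $(1-\epsilon)\tilde P$, where $\tilde P=P(\tilde Y)\ge0$, and average. With $W^{(l)}=W_{j_l}-W_{j_{l-1}}$,

$$0\le\mathbb E[\tilde PX_\mu(y_0)]+(1-\epsilon)\mathbb E[\tilde Ps^\mu h(S_x)]+\mathbb E\Big[\tilde P\sum_l\tilde Y_l\Big]+\sum_l\mathbb E[\tilde PX_\mu(W^{(l)})]. \tag{11}$$

The first term is at most $o(1)$, by Lemma 7 and $|y_0|_2^2\le|y_0|_1\le\delta$.

The second term is $o(1)$. Indeed, $h$ is bounded and constant up to $\nu$, the labels are balanced, and $\mathbb E[\tilde P\mid\mu]$ is nearly constant by (10).

The third term is $\mathbb E[P\sum_lY_l]+o(1)$, again by (10).

In the last term, $X_\mu(W^{(l)})$ is $\mathcal F_{j_l}$-measurable, so we may replace $\tilde P$ by $u_l=\mathbb E[\tilde P\mid\mathcal F_{j_l}]$. At each node, $u_l$ is a vector in $[0,1]^M$ indexed by $\mu$. By (10), $\mathbb E\|u_l\|_M\le\pi_l+o(1)$. Lemma 7 and (6) then give

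$$\mathbb E[\tilde PX_\mu(W^{(l)})]\le v\pi_l\,(t_{j_l}-t_{j_{l-1}})+o(1).$$

The $\pi_l$ are nondecreasing, and $t_{j_l}\ge l/J-o(1)$ by (7). Summation by parts yields

$$\sum_l\pi_l(t_{j_l}-t_{j_{l-1}})=\pi_Jt_T-\pi_1t_0-\sum_{l<J}(\pi_{l+1}-\pi_l)\,t_{j_l}\le\frac1J\sum_l\pi_l+o(1).$$

The right side of (11) is thus at most the negative number in (4), plus $o(1)$. For small $\zeta$ this is a contradiction, and part 3 follows. ∎

## 7 The case of loads near capacity

**Upper bound.** Average over the labels as well. A fixed set $S$ is then a solution with probability exactly $2^{-M}$. By Lemma 9, only sets of size $k+O(\sqrt N)$ need be considered. Their number is at most $\exp(k(L+1)+o(N))$. If $c\ln2>1$ and $A$ is large, w.h.p. none of them is a solution.

**Lower bound.** Let $c\ln2<1$. We combine a second moment estimate with concentration, in the manner of Frieze [16], and finish with Lemma 6. Choose $\kappa\in(0,1)$ so small that

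$$\lambda=\frac1{4(1-\Phi(2\kappa))^2}\quad\text{satisfies}\quad c'=\lambda c\ln2<1 .$$

Let $k'=\lfloor(1-1/L)k\rfloor$. From the first half of the columns, form $k'$ groups of size $g=\lfloor1/(2\rho)\rfloor$. Call a choice $S$ of one column per group *good* if $X_\mu(S)\ge\kappa$ for all $\mu$. Let $\mathcal Z$ count the good choices.

Two standard normals with correlation $q\ge0$ both exceed $t$ with probability at most $(1-\Phi(t))^2+(\arcsin q)/(2\pi)$. This holds because the derivative of that probability in $q$ is the bivariate density at $(t,t)$. For $0\le t\le2\kappa$, the ratio to the independent case is therefore at most

$$1+\lambda\frac2\pi\arcsin q\le1+\lambda(2^q-1)\le2^{\lambda q}.$$

For the first inequality, note that $2^q-1-\frac2\pi\arcsin q$ vanishes at $0$ and $1$. Its derivative has the sign of $\ln(\frac\pi2\ln2)+q\ln2+\frac12\ln(1-q^2)$, which is concave and positive at $0$. The second inequality is Bernoulli's.

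The bivariate central limit theorem applies to each row, uniformly in the overlap of two choices. Summing over the number $j$ of groups in which they agree,

$$\frac{\mathbb E\mathcal Z^2}{(\mathbb E\mathcal Z)^2}\le e^{o(N)}\sum_j\binom{k'}jg^{-j}\,2^{\lambda jM/k'}\le\exp(C\rho^{1-c'}k),$$

where $C$ does not depend on $A$.

Let $\omega=(1-c')/3$ and $b=\lfloor\rho^\omega k\rfloor$. For a fixed set $Q$ of $b$ columns, the variables $X_\mu(Q)\sqrt{k/b}$ are independent and uniformly sub-Gaussian. There are at most $e^{2M/c}$ such sets. Hence, with probability at least $1-e^{-M}$, every such set in the groups satisfies $\|X(Q)\|_M^2\le C\rho^\omega$.

Let $\mathcal A$ be the event that this bound holds and $\mathcal Z>0$. By the second moment inequality, $\mathbb P(\mathcal A)\ge\frac12\exp(-C\rho^{3\omega}k)$.

The $k'$ groups are independent. Concentration for Hamming distance over the groups [17] gives

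$$\mathbb P(\mathcal A)\,\mathbb P\big(\operatorname{dist}(G,\mathcal A)\ge b\big)\le e^{-b^2/(4k')}.$$

Since $\rho^{2\omega}\gg\rho^{3\omega}$ for large $A$, w.h.p. $G$ agrees with some $G'\in\mathcal A$ outside $b$ groups. Take a good choice for $G'$ and delete its $b$ columns in those groups. The remaining set $S_0$ has the same currents in $G$ and $G'$, so

$$\|(\kappa-X(S_0))_+\|_M^2\le C\rho^\omega .$$

Apply Lemma 6 with $\delta=1/L+\rho^\omega$ and $\beta=cL$, using the second half of the columns. Both conditions in (5) hold for large $A$, because $\rho^\omega\ll L^{-3}$ and $L^2e^{-c_1\kappa^2L/2}\to0$. A solution therefore exists w.h.p. This completes the proof of Theorem 1. ∎

## 8 Conclusion and Discussion

We have determined the capacity and the threshold of online and stable algorithms on the large-$A$ branch of the model of [1]. Between them lies a phase covering at least a fifth of the capacity, where solutions exist and both classes of algorithms fail. Sparser input raises both thresholds in proportion to $1/f$. To leading order it does not change their ratio.

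The proof also gives a precise sense in which the late-fixed weights are the difficult ones. If (2) constrained only the time average of $\mathbb Eb_t^2$, its value would be $2\ln2$, attained by conditioning $B_1$ to be positive [18]. That value corresponds to the capacity. The gap arises because active weights spent early cannot respond to noise that arrives later. In fact, only the final time intervals constrain the control. If a feasible control satisfies $\int_t^1(\mathbb Eb_s^2)^{1/2}ds\le v(1-t)$ for every $t$, then $v\ge v_*$. This follows from (12) below, since $\|P_t\|_{L^2}$ is nondecreasing.

Three limitations should be stated. The thresholds are sharp only as $A\to\infty$ after $N\to\infty$, although (3) holds for every $\rho<1/2$. The obstruction does not cover all polynomial-time algorithms, and we have not shown that SBPI or rBP belongs to either class. Finally, our notion of stability uses a noise level that is arbitrarily small but independent of $N$. For $\pm1$ weights, Zhang and Sun [11] allow it to vanish with $N$, and we leave that extension open here.

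## Appendix A. The Brownian control problem

**Proof of Lemma 3.** Let $\kappa=\min\{(v-v_*)/4,1/2\}$. Take a feasible control whose $L^2$ norm is at most $v-3\kappa$ at almost every time, and add $2\kappa$ to it. The new control $b$ has norm at most $v-\kappa$ and terminal value at least $2\kappa$.

For $J=2^n$, let $Y_l$ be the increments of $B$ on the grid of mesh $1/J$. Let $b_l$ be the conditional expectation of $J\int_{(l-1)/J}^{l/J}b_t\,dt$ given $Y_1,\dots,Y_{l-1}$. The resulting step processes are orthogonal projections of $b$ onto increasing subspaces, whose union is dense among square-integrable controls. They therefore converge to $b$ in $L^2(dt\otimes\mathbb P)$. By Jensen's inequality, each $b_l$ has norm at most $v-\kappa$.

Fix a large $n$, and approximate each $b_l$ by a bounded Lipschitz function of norm less than $v$. Then add a positive constant to make its norm equal to $v$. This last step can only reduce the deficit. ∎

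**Proof of Lemma 4.** Consider the variables $B_1+\int_0^1b_t\,dt$ with $\mathbb Eb_t^2\le v^2$ for almost every $t$. They form a convex, weakly compact subset of $L^2$. Since $v<v_*$, this set misses the closed cone of nonnegative variables. Strict separation gives $P\ge0$ in $L^2$ whose inner product with every element of the set is negative.

Let $P_t$ be the conditional expectation of $P$ given the path up to time $t$. Choosing $b_t=vP_t/\|P_t\|_{L^2}$ gives

$$\mathbb E[PB_1]+v\int_0^1\|P_t\|_{L^2}\,dt<0. \tag{12}$$

The left side is homogeneous and continuous in $P\in L^2$. We may therefore take $P\in[0,1]$ to be a smooth, compactly supported function of the increments on some dyadic grid.

Now refine the grid. The Riemann sums of the monotone function $\|P_t\|_{L^2}$ converge to its integral, which gives (4). The derivatives of $P$ and $PB_1$ with respect to the finer increments remain bounded. ∎

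**Proof that $E_*>1.56$.** This is a two-level case of the weighted relaxation in [9]. We use the entropy inequality [18]: for a control on $[0,t]$ and a function $g\ge0$,

$$\mathbb E\Big[g\Big(B_t+\int_0^tb_s\,ds\Big)+\frac12\int_0^tb_s^2\,ds\Big]\ge-\ln\mathbb Ee^{-g(B_t)} .$$

Let $b$ be feasible with $\mathbb Eb_s^2\le E$, and let $R_t=B_t+\int_0^tb_s\,ds$. Applying the inequality conditionally on $[t,1]$, with $g$ infinite on infeasible endpoints, gives

$$(1-t)E/2\ge-\mathbb E\ln\Phi\big(R_t/\sqrt{1-t}\big).$$

Next apply it on $[0,t]$ with $g(x)=-3\ln\Phi(x/\sqrt{1-t})$. Together the two bounds give

$$(3-2t)\frac E2\ge-\ln\mathbb E\,\Phi\Big(\frac{B_t}{\sqrt{1-t}}\Big)^3=-\ln\Big(\frac18+\frac{3\arcsin t}{4\pi}\Big).$$

The equality is the orthant probability of three normals with common correlation $t$. At $t=\sin(3\pi/8)$ we obtain $E\ge2\ln(32/13)/(3-2t)>1.56$. ∎

## Appendix B. Selection and repair

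**Proof of Lemma 5.** For (a), expand $\chi(a\cdot G_1)$ to first order in $a_\mu G_{\mu1}$. That entry is centered, has variance one and is independent of the others.

For (b), all but $4\sqrt M$ rows have $|a_\mu|\le M^{-1/4}$. For two such rows, the pair of entries in a marked column has density $1+O(M^{-1/4})$ with respect to its original law. The central limit theorem for bounded i.i.d. vectors shows that $(e_\mu,e_{\mu'})$ converges to a pair of independent standard normals, uniformly over these pairs. By Hoeffding's inequality, all the $e_\mu$ are uniformly sub-Gaussian. The mean and the variance of the stated average therefore tend to zero. ∎

**Proof of Lemma 6.** Fix a function $\chi_0$ as in Lemma 5, with $\chi_0\ge3/4$ and $\chi_0'>0$. Let $a\ge0$ with $\|a\|\le1$, and put $Y'=a\cdot G_1-a_\mu G_{\mu1}$. Then

$$\mathbb E[G_{\mu1}\chi_0(a\cdot G_1)]=\mathbb E\big[G_{\mu1}\big(\chi_0(Y'+a_\mu G_{\mu1})-\chi_0(Y')\big)\big]\ge c_0a_\mu$$

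for some $c_0=c_0(f)>0$. Here we used the mean value theorem and $\mathbb P(|Y'|\le2)\ge3/4$. Entry $\mu$ of a marked column thus has mean at least $c_0a_\mu$.

For $r\le R=\lfloor\frac14\log_2N\rfloor$, put

$$\ell_r=\lfloor2^{-r}\ell\rfloor,\qquad\kappa_r=\frac\kappa2(1+2^{-r/4}),\qquad d_r=(\kappa_r-X^{(r)})_+,$$

where $X^{(r)}$ is the current vector after stage $r$ and $X^{(0)}=X(S_0)$.

Stage $r\ge1$ uses $a=d_{r-1}/\|d_{r-1}\|$, or $a=0$ if $d_{r-1}=0$. It activates the first $\ell_r$ marked columns among $2\ell_r$ fresh ones. Since $\chi_0\ge3/4$, w.h.p. all these batches suffice.

We show that w.h.p.

$$\|d_r\|\le c_0\,\ell_{r+1}/\sqrt k\qquad(0\le r<R). \tag{13}$$

For $r=0$ this follows from (5), if $c_1$ is small. If (13) holds at $r-1$, the mean increment in stage $r$ is at least $d_{r-1}$ in every row. Hence

$$X_\mu^{(r)}\ge\kappa_{r-1}+\sqrt{\ell_r/k}\;e_\mu. \tag{14}$$

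It follows that $\|d_r\|_M^2$ is at most the row average of $(\kappa_{r-1}-\kappa_r+\sqrt{\ell_r/k}\,e_\mu)_-^2$. By Hoeffding's inequality, this average has conditional mean at most

$$C\,2^{-r}\delta\,\exp(-c_2\kappa^22^{r/2}/\delta),$$

where $C$ and $c_2>0$ depend only on $f$.

For (13) it suffices that the average be at most $c_0^24^{-r}\delta^2/(8\beta)$. The ratio of its mean to this allowance is at most

$$C'(\beta/\delta)\,2^r\exp(-c_2\kappa^22^{r/2}/\delta).$$

If $c_1$ is small, (5) forces $\kappa^2/\delta$ to be large and makes this ratio at most $2^{-r}$.

By Markov's inequality, (13) first fails at stage $r$ with probability at most $2^{-r}$. For each fixed $r$ this probability tends to zero, because by Lemma 5(b) the average concentrates around its mean. Dominated convergence proves that (13) holds w.h.p.

Finally, add $\ell-\sum_{r\ge1}\ell_r=O(N^{3/4})$ fresh columns without selection. By Hoeffding's inequality and a union bound, both these columns and the noise in (14) at $r=R$ contribute $o(1)$ to every row. The final set has $|S|=k$ and $\min_\mu X_\mu(S)\ge\kappa/4$. Since $h(S)=O(N^{-1/2})$, it is a solution. ∎

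## Appendix C. Uniform bounds on the input matrix

**Proof of Lemma 7.** Fix a nonzero $u\in[-1,1]^M$. Put $Z_i=u\cdot G_i/\sqrt M$ and $t=\|u\|_M\sqrt{2L}$. The $Z_i$ are i.i.d. and uniformly sub-Gaussian. Their law approaches $\mathcal N(0,\|u\|_M^2)$ as $N\to\infty$, uniformly in $u$.

For a normal variable of this variance and $a\le1/4$, direct integration gives

$$\mathbb E\,e^{a(|Z_i|-t)_+^2}\le1+\sqrt2\,e^{-L}.$$

Choose $a=a(f)>0$ small enough for uniform integrability. Then the actual expectation is at most $1+2\rho$ for large $N$. For large $A$ it follows that

$$\mathbb E\exp\Big(a\sum_{i\le DN}(|Z_i|-t)_+^2\Big)\le e^{2D\rho N}\le e^M .$$

Let $1/\omega$ be an integer. Apply Markov's inequality and a union bound over the grid $(\omega\mathbb Z\cap[-1,1])^M$. With probability at least $1-e^{-M}$, every grid point satisfies $\sum_i(|Z_i|-t)_+^2\le C_\omega^2M$, where $C_\omega$ depends only on $\omega$ and $f$. For these points, Cauchy–Schwarz gives

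$$\langle u,X(y)\rangle_M=\frac{\sum_iy_iZ_i}{\sqrt{Mk}}\le\|u\|_M\sqrt{\frac{2Lk}M}\,|y|_1+C_\omega|y|_2 .$$

Here $\sqrt{2Lk/M}\to v$. A general $u$ is a grid point plus $\omega$ times a convex combination of sign vectors, and sign vectors lie on the grid. Taking $\omega$ with $3v\omega\le\zeta$ proves the lemma. ∎

**Proof of Lemma 8.** Fix a support of size $\lfloor Kk\rfloor$ and signs $\varsigma_\mu$. Let $g_\mu$ be row $\mu$ of $G$ restricted to that support. For $\lfloor Kk\rfloor\times D$ matrices $Q,Q'$ of operator norm at most one, set

$$\Psi(Q,Q')=\sum_\mu\varsigma_\mu\big[(Q^{\mathsf T}g_\mu)\cdot(Q'^{\mathsf T}g_\mu)-\operatorname{tr}Q^{\mathsf T}Q'\big].$$

This is a centered quadratic form in independent bounded variables. Its matrix has operator norm at most $1$ and squared Frobenius norm at most $MD$. The Hanson–Wright inequality [19] gives

$$\mathbb P\big(|\Psi|>\zeta MD/2\big)\le2e^{-c_3\zeta^2MD},\qquad c_3=c_3(f)>0 .$$

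The operator-norm unit ball has a $1/4$-net with at most $9^{KkD}$ points. By bilinearity, the supremum of $|\Psi|$ is at most twice its maximum over pairs of net points.

The number of choices of signs, supports and pairs of net points is at most

$$2^M\binom{DN}{\lfloor Kk\rfloor}81^{KkD}\le\exp\big((K/c+1)M\big),$$

for $A$ large in terms of $K$ and $D$. If $c_3\zeta^2D\ge K/c+3$, a union bound gives $|\Psi|\le\zeta MD$ for all choices, with the required probability.

Now take $Q=Q'=(z^1,\dots,z^D)/\sqrt{k\Lambda}$, and choose the signs to produce the absolute values. ∎

## Appendix D. Building and pruning the box

**Proof of Lemma 10.** We first find an event $\mathcal E$ for a single instance, with probability bounded below.

In the online case, use $T=\lceil2/(\delta\rho)\rceil$ consecutive blocks of nearly equal size. Let $\mathcal E$ be the event of success with $|h|\le H$ and balanced labels.

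In the stable case, assign each column independently and uniformly to one of $T'$ blocks. Let $\hat S_j$ be the output after block $j$ is replaced by an auxiliary independent copy. Then $\hat S_j$ does not depend on the original block $j$. By stability, $\mathbb E|S\triangle\hat S_j|\le2\eta k$ for large $N$.

Call block $j$ *bad* if $|S\triangle\hat S_j|>\delta k/4$. By Markov's inequality, more than $\delta T'/2$ blocks are bad with probability at most $16\eta/\delta^2\le p/4$. The partition is independent of $S$. By Lemma 9, w.h.p. a successful output therefore has at most $2k/T'$ elements in each block.

So with probability at least $p/2$, the output is a solution with $|h|\le H$, the labels are balanced, and both of these bounds hold. Some fixed set of bad blocks then occurs with probability at least $p\,2^{-T'-1}$. Call this event $\mathcal E$. Merge those bad blocks into $I_0$, and call the others $I_1,\dots,I_T$. On $\mathcal E$ we have $|S\cap I_0|\le\delta k$.

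In both cases, fix the labels, the seed, the partition and the auxiliary copies so that $\mathcal E$ keeps at least its average probability. Jensen's inequality, applied to one block at a time, gives

$$\mathbb P(\text{every instance }x\text{ lies in }\mathcal E)\ge\mathbb P(\mathcal E)^{n_1\cdots n_T}.$$

This bound does not vanish as $N\to\infty$. The number of $D$-boxes is independent of $N$, so Lemmas 7 and 8 hold in all of them with probability $1-O(e^{-M})$. The required realization therefore exists.

It remains to check closeness in the stable case. If $x$ and $x'$ differ only in coordinate $j$, they have the same $\hat S_j$. Their index sets thus differ in at most $\delta k/2$ places. Distinguishing the two copies of block $j$ adds at most $4k/T'\le\delta k/2$ differences. ∎

**Proof of Lemma 11.** All the quantities in the lemma are bounded. Round them down to multiples of $\nu$. We choose the $D$-element subsets backward, from coordinate $T$ to coordinate $1$, and attach a *record* from a finite set to each prefix. The record of a leaf is its rounded offset.

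Suppose the subsets for the coordinates after $j$ have been chosen. Then $y_j$ and a record are defined at every prefix of length $j$. For a prefix $x$ of length $j-1$ and a pair $d<d'$ in $[n_j]$, form the tuple consisting of:

- the record of $(x,d)$;
- the rounded values of $|y_j|_1$ and $|y_j|_2^2$ at $(x,d)$;
- the rounded value of $y_j(x,d)\cdot y_j(x,d')/k$.

Color the pair $d<d'$ by the list of these tuples over all $x$. The number of colors is bounded in terms of $n_1,\dots,n_{j-1},T,\nu$ and $H$. We can therefore fix $n_1,n_2,\dots$ successively in advance, so that Ramsey's theorem gives a monochromatic set of size $D+1$ at every step.

Discard the largest element of that set. For each $x$, the tuple is now the same for all the retained children, and we make it the record of $x$. At the end, the record of the root determines all the rounded quantities throughout the chosen box. ∎

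## References

[1] Z. Bi and C. Zhou, "Understanding the computational difficulty of a binary-weight perceptron and the advantage of input sparseness," arXiv:1901.10856.

[2] H. Huang and Y. Kabashima, *Phys. Rev. E* 90, 052813 (2014).

[3] C. Baldassi, A. Ingrosso, C. Lucibello, L. Saglietti and R. Zecchina, *Phys. Rev. Lett.* 115, 128101 (2015).

[4] C. Baldassi, A. Braunstein, N. Brunel and R. Zecchina, *PNAS* 104, 11079 (2007); A. Braunstein and R. Zecchina, *Phys. Rev. Lett.* 96, 030201 (2006).

[5] H. Gutfreund and Y. Stein, *J. Phys. A* 23, 2613 (1990).

[6] M. Stojnic, "Discrete perceptrons," arXiv:1306.4375.

[7] W. Krauth and M. Mézard, *J. Phys. France* 50, 3057 (1989); J. Ding and N. Sun, STOC 2019; B. Huang, FOCS 2024; Y. Shmalo, arXiv:2607.11010.

[8] C. Fiedler, J. Jackson, D. Lacker and J. Niles-Weed, "The mean-field limit of online stochastic vector balancing," arXiv:2605.14149.

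[9] S. Jo and T. Lee, "The exact online threshold for the asymmetric binary perceptron," arXiv:2609.02124.

[10] B. Huang, M. Sellke and N. Sun, "Algorithmic threshold for high-dimensional projection pursuit I: general theory," arXiv:2608.29416.

[11] D. Zhang and H. Sun, "The regular algorithmic capacity of the binary perceptron," arXiv:2612.20896; "Query complexity and noise sensitivity share a threshold in the binary perceptron," arXiv:2612.24697.

[12] M. Rahman and B. Virág, "Local algorithms for independent sets are half-optimal," *Ann. Probab.* 45 (2017); A. S. Wein, "Optimal low-degree hardness of maximum independent set," *Math. Stat. Learn.* 4 (2022).

[13] B. Huang and M. Sellke, "Tight Lipschitz hardness for optimizing mean field spin glasses," FOCS 2022.

[14] D. Gamarnik, E. C. Kızıldağ, W. Perkins and C. Xu, "Algorithms and barriers in the symmetric binary perceptron model," arXiv:2203.15667.

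[15] J. H. Kim and J. R. Roche, *J. Comput. Syst. Sci.* 56, 223 (1998).

[16] A. M. Frieze, "On the independence number of random graphs," *Discrete Math.* 81, 171 (1990).

[17] M. Talagrand, "Concentration of measure and isoperimetric inequalities in product spaces," *Publ. Math. IHÉS* 81, 73 (1995).

[18] J. Lehec, "Representation formula for the entropy and functional inequalities," *Ann. Inst. H. Poincaré Probab. Statist.* 49, 885 (2013).

[19] M. Rudelson and R. Vershynin, "Hanson–Wright inequality and sub-gaussian concentration," *Electron. Commun. Probab.* 18 (2013).
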